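\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Sharp convergence rates of monotone multigrid]{Sharp convergence rates of monotone multigrid for the classical, thin and fractional obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R11, 35R35, 65K15, 65N30, 65N55}
\keywords{obstacle problem, thin obstacles, fractional diffusion, monotone multigrid, cycle index, global convergence rates.}

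\begin{abstract}
We study the worst-case contraction factor of the standard monotone multigrid method over all loads, obstacles and admissible iterates. In dimension $n\ge2$ this factor is bounded away from one, uniformly in the mesh size $h$, if and only if the cycle index exceeds $2^{n-2}$. In particular, the W-cycle converges uniformly in two dimensions. In three dimensions the distance of the factor from one has exact order $h^{2/3}$ for the V-cycle and $|\log h|^{-1}$ for the W-cycle, while three recursive calls give a mesh independent rate. We also obtain the thresholds and the exact V-cycle rates for the thin and fractional obstacle problems.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
For the Poisson equation, the V-cycle and the W-cycle converge at a rate independent of the mesh size $h$ in every dimension $n$. An obstacle changes the picture, because one node in contact can freeze every coarse basis function that does not vanish there. The behavior of multigrid in higher dimensions heads the list of open problems of Nochetto, Ot\'arola and Salgado \cite[\S5]{NOS}.

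We address this problem for the standard monotone multigrid method of Mandel \cite{Mandel} and Kornhuber \cite{Kornhuber}, with no change to the algorithm. Let $\gamma$ be the cycle index, so that $\gamma=1$ is the V-cycle and $\gamma=2$ the W-cycle. Let $1-1/\kappa$ be the worst factor by which one cycle reduces the energy error, over all data and all admissible iterates. We prove that $\kappa$ is bounded as $h\to0$ \emph{if and only if} $\gamma>2^{n-2}$ for the classical and thin obstacle problems, and if and only if $\gamma>2^{n-2s}$ for the fractional one. For the first two problems and $n\le 3$ we find the exact order of $\kappa$ for every cycle:
\begin{center}
\smallskip
\begin{tabular}{l|ccc}
 & $\gamma=1$ & $\gamma=2$ & $\gamma\ge3$\\ \hline
$n=2$, classical or thin & $|\log h|^2$ & $1$ & $1$\\
$n=3$, classical & $h^{-2/3}$ & $|\log h|$ & $1$\\
$n=3$, thin & $h^{-1/2}$ & $|\log h|$ & $1$
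\end{tabular}
\smallskip
\end{center}
The upper bounds hold from the first iteration and with a single smoothing step. They need no angle condition, no strict complementarity, and no regularity of the solution or of the contact set.

Multigrid methods for obstacle problems go back to Brandt and Cryer \cite{BC}; see the survey \cite{GK} and the recent work \cite{BF}. The rates in \cite{Kornhuber} are asymptotic: they apply once the contact set has been identified, and are tied to the linear theory of \cite{KY}. Global rates were obtained by Tai \cite{Tai} for constraint decomposition methods (see also \cite{CNZ}) and by Badea \cite{Badea14} for the method studied here. These bounds deteriorate like a power of $|\log h|$ for $n=2$, and for $n\ge3$ they carry the factor $h^{2-n}$ of the discrete Sobolev inequality. We know of no earlier mesh independent rate for this method when $n\ge2$, nor of matching lower bounds. Outside multigrid, a randomized solver for graph Laplacians with $N$ edges, of complexity $O(N\log^8N\log(1/\varepsilon))$, is given in \cite{CPW}.

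\section{The classical obstacle problem}
\label{sec:classical}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz polytope. Let $\T_0,\T_1,\dots$ be nested, conforming and uniformly shape regular simplicial meshes of $\Omega$, where the elements of $\T_l$ have diameter comparable to $h_l:=2^{-l}$. We denote by $\V_l\subset H^1_0(\Omega)$ the space of continuous piecewise linear functions on $\T_l$, by $\{\phi^l_y\}_{y\in\N_l}$ its nodal basis, and by $S^l_y$ the support of $\phi_y^l$. The classical problem corresponds to
\[
 a(v,w)=(\nabla v,\nabla w),\qquad s=1,\qquad \Sigma=\bar\Omega,\qquad d=n .
\]
Here $2s$ is the order of the operator, $\Sigma$ is the set where the obstacle acts, and $d$ is its dimension. We keep these symbols because the proofs are written to cover also $\Sigma=\partial\Omega$ (\S\ref{sec:thin}) and $s<1$ (\S\ref{sec:frac}). We set
\[
 \alpha:=n-2s\ge0,\qquad \beta:=d-\alpha>0,\qquad \C_l:=\N_l\cap\Sigma,
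\]
and use the norms $\|v\|_a:=a(v,v)^{1/2}$ and $\|v\|_l:=h_l^{-s}\|v\|_{L^2(\Omega)}$. For $v\in\V_l$,
\begin{equation}
\label{eq:nodal}
 \|v\|_l^2\approx h_l^\alpha\sum_{y\in\N_l}v(y)^2,\qquad
 \|v\|_{L^2(\Sigma)}^2\approx h_l^d\sum_{y\in\C_l}v(y)^2 .
\end{equation}
Hidden constants may depend on $\Omega$, $s$, the mesh regularity, and the parameters $\gamma,\nu_1,\nu_2$ below. They never depend on the levels, the data or the iterates.

Let $Q_m$ be the $L^2$-projection onto $\V_m$, with $Q_{-1}:=0$. We need four facts from the linear theory:
\begin{enumerate}[(P1)]
\item $\|\phi_y^l\|_a^2\approx h_l^\alpha$ and $\sum_{z\in\N_l}|a(\phi^l_y,\phi^l_z)|\lesssim h_l^\alpha$. Hence $\|v\|_a\lesssim\|v\|_l$ on $\V_l$.
\item $\sum_m\|(Q_m-Q_{m-1})v\|_m^2\approx\|v\|_a^2$ for $v\in\V_l$. Hence $\|Q_mv\|_a\lesssim\|v\|_a$.
\item There is $\theta>0$ such that $|a(v,w)|\lesssim2^{-\theta(l-k)}\|v\|_a\|w\|_l$ for $v\in\V_k$, $w\in\V_l$ and $k\le l$.
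\item $h_l^{1-s}\|\nabla v\|_{L^2(\Omega)}\lesssim\|v\|_a$ for $v\in\V_l$.
\end{enumerate}
For $s=1$, (P1) and (P4) are immediate, (P2) is the multilevel norm equivalence \cite{BY,Oswald}, and (P3) is the strengthened Cauchy--Schwarz inequality, which holds with $\theta=1/2$ \cite{Xu}.

A \emph{problem on level $l$} is given by a linear functional $f$ on $\V_l$ and an obstacle $\psi:\C_l\to\R$. It consists in minimizing
\[
 J(v):=\tfrac12\|v\|_a^2-f(v)\quad\text{over}\quad\K:=\{v\in\V_l:\ v\ge\psi\text{ on }\C_l\}.
\]
Its solution $U^*$ satisfies
\begin{equation}
\label{eq:strong}
 \tfrac12\|U-U^*\|_a^2\le J(U)-J(U^*)\qquad\forall U\in\K .
\end{equation}

\subsection{Monotone multigrid}
\label{sub:mg}
A \emph{step} on level $l$ replaces $U\in\K$ by the minimizer of $J$ over the admissible functions of the form $U+c\phi^l_y$. A \emph{sweep} of projected Gauss--Seidel makes one step for each $y\in\N_l$, in any prescribed order. Fix integers $\gamma\ge1$, $\nu_1\ge1$ and $\nu_2\ge0$. A \emph{cycle on level $l$} updates $U\in\K$ as follows \cite{Mandel,Kornhuber,GK}.
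\begin{enumerate}[1.]
\item \emph{Presmoothing.} Apply $\nu_1$ sweeps.
\item \emph{Coarse correction}, if $l\ge1$. Form the problem on level $l-1$ with functional $f-a(U,\cdot)$ and obstacle
\begin{equation}
\label{eq:restriction}
 \psi_c(y):=\max\{\psi(z)-U(z):\ z\in\C_l,\ \phi^{l-1}_y(z)>0\},\qquad y\in\C_{l-1}.
\end{equation}
Apply $\gamma$ cycles to it, starting from zero, and add the result to $U$.
\item \emph{Postsmoothing.} Apply $\nu_2$ sweeps.
\end{enumerate}

We call the nodes $z$ in \eqref{eq:restriction} the \emph{children} of $y$. If $z\in\C_l$, then $\phi_y^{l-1}(z)>0$ only for $y\in\C_{l-1}$, and these values add up to at most one. Therefore $U+W\in\K$ for every admissible coarse function $W$. The coarse energy of $W$ is $J(U+W)-J(U)$.

During a cycle on the finest level $L$, the sum of the current iterates on all levels in progress will be called the \emph{total iterate}. It is always admissible, and each step adds to it some $c\phi^l_y$. A step minimizes a quadratic over an interval containing zero, so that
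\begin{equation}
\label{eq:step}
 \text{the step $c\phi_y^l$ lowers $J$ by at least } \tfrac12c^2\|\phi^l_y\|_a^2\approx h_l^\alpha c^2 .
\end{equation}

Let $U^+$ be the result of one cycle on level $L$ applied to $U$. We define $\kappa_L\in[1,\infty]$ as the least number such that
\[
 J(U^+)-J(U^*)\le\big(1-\kappa_L^{-1}\big)\big(J(U)-J(U^*)\big)
\]
for all problems on level $L$ and all $U\in\K$. We compare it with
\begin{equation}
\label{eq:Lambda}
 \Lambda_L:=\sum_{j=0}^L\gamma^{-j}\min\big\{\omega_j,2^{\beta(L-j)}\big\},\qquad \omega_j:=\sum_{i=0}^j2^{\alpha i}.
\end{equation}
This quantity is nondecreasing in $L$, and for $L\ge1$ we have
\begin{equation}
\label{eq:orders}
 \Lambda_L\approx\begin{cases}
 1,&\gamma>2^\alpha,\\
 L,&\gamma=2^\alpha>1,\\
 L^2,&\gamma=2^\alpha=1,\\
 (2^\alpha/\gamma)^{\beta L/d},&\gamma<2^\alpha .
 \end{cases}
\end{equation}

\begin{theorem}[sharp convergence rates]
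\label{TH:main}
For every $\gamma$ we have $\kappa_L\gtrsim\Lambda_L$. Conversely, $\kappa_L\lesssim\Lambda_L$ in each of the cases
\[
 \mathrm{(a)}\ \gamma=1,\qquad \mathrm{(b)}\ \gamma>2^\alpha,\qquad \mathrm{(c)}\ \gamma=2,\ s=1,\ n=3,
\]
and $\kappa_L\lesssim(L+1)^2\Lambda_L$ in the case $\mathrm{(d)}$ $\gamma=2$, $s=1$, $n\ge4$.

In particular, for the classical obstacle problem $\sup_L\kappa_L<\infty$ if and only if $\gamma>2^{n-2}$, and the V-cycle has $\kappa_L\approx h_L^{-2(n-2)/n}$ for $n\ge3$.
\end{theorem}

The proof occupies \S\S\ref{sub:branch}--\ref{sub:lower}.

\begin{remark}[complexity]
The work done on level $l$ in one visit is $O(2^{nl})$. A cycle therefore costs $O(\dim\V_L)$ operations if $\gamma<2^n$. Linear cost and uniform convergence hold together exactly for $2^{n-2}<\gamma<2^n$, a range that is never empty.
\end{remark}

\begin{remark}[other restrictions]
The proof applies to any rule for $\psi_c$ that does not exceed \eqref{eq:restriction} and for which admissible coarse corrections give admissible iterates. Such less restrictive rules do not move the threshold.
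\end{remark}

\subsection{Decomposition of the error along a branch}
\label{sub:branch}
Fix a problem on level $L$ and apply one cycle to $U\in\K$. The cycles executed in the recursion form a tree, with $\gamma^{L-l}$ cycles on level $l$. A \emph{branch} is a sequence of cycles $\mathsf C_L,\dots,\mathsf C_0$ in which $\mathsf C_{l-1}$ is called by $\mathsf C_l$. We first estimate the error along an arbitrary branch. Averaging over all branches will then produce the weights $\gamma^{-j}$ in \eqref{eq:Lambda}.

Let $X_l\in\V_L$ be the total iterate at the end of the presmoothing of $\mathsf C_l$, and set
\[
 w_L:=X_L-U^*,\qquad w_l:=X_l-X_{l+1}\in\V_l\quad(l<L).
\]
Then $X_0-U^*=\sum_lw_l$. For $l<L$, $w_l$ is the current iterate of the problem treated by $\mathsf C_l$, whose obstacle we denote by $\psi_l$. The \emph{gaps} $g_L:=X_L-\psi$ and $g_l:=w_l-\psi_l$ are nonnegative on $\C_L$ and $\C_l$, and \eqref{eq:restriction} reads
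\begin{equation}
\label{eq:gaps}
 g_{l-1}(y)=w_{l-1}(y)+\min\{g_l(z):\ z\text{ is a child of }y\}.
\end{equation}
Finally, let $\lambda_l:=a(X_l,\cdot)-f$, and let $\delta_l$ be the decrease of $J$ in the last presmoothing sweep of $\mathsf C_l$.

\begin{lemma}[smoothing]
\label{lem:smooth}
If $v\in\V_l$ and $v\le g_l$ on $\C_l$, then $\lambda_l(v)\le C\delta_l^{1/2}\|v\|_l$.
\end{lemma}
\begin{proof}
Let $c_y\phi^l_y$, $y\in\N_l$, be the steps of that sweep. Let $r_y$ be the derivative of $J$ in the direction $\phi^l_y$ right after the step at $y$. Later steps of the sweep leave the value at $y$ unchanged. Thus $r_y\ge0$, and $r_y=0$ unless $y\in\C_l$ and $g_l(y)=0$. Consequently $r_yv(y)\le0$ for all $y$, and
\[
 \lambda_l(v)\le\sum_y\big(\lambda_l(\phi^l_y)-r_y\big)v(y)\le\sum_{y,z}|a(\phi^l_y,\phi_z^l)|\,|c_z|\,|v(y)| .
\]
We conclude by (P1), \eqref{eq:nodal} and \eqref{eq:step}.
\end{proof}

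We now split $X_0-U^*$ into functions to which Lemma~\ref{lem:smooth} applies. Write $w_k=\sum_{m\le k}w_{k,m}$ with $w_{k,m}:=(Q_m-Q_{m-1})w_k$. We make one exception: if $\gamma=1$ and $k<L$, we take $w_{k,k}:=w_k$ and $w_{k,m}:=0$ for $m<k$. Set
\begin{gather*}
 W_{k,l}:=\sum_{m\le l}w_{k,m},\qquad \xi_m:=\sum_{k\ge m}\|w_{k,m}\|_m,\\
 \Xi:=\Big(\sum_m\xi_m^2\Big)^{1/2}+\max_l\sum_{k\ge l}\|W_{k,l}\|_a .
\end{gather*}
We also use the local maximum
\[
 b_l(w)(x):=\max\{|w(x')|:\ x'\in\bar\Omega,\ |x-x'|\le C_0h_l\},
\]
where $C_0$ is such that all stars of levels $l$ and $l-1$ have diameter at most $C_0h_l$.

The construction below uses the nonlinear interpolation of \cite{BTW,Tai,Badea06}, applied level by level as in \cite{Badea14}. The second entry of the minimum in \eqref{eq:vl} is what improves on the factor $h^{2-n}$.

\begin{lemma}[admissible decomposition]
\label{lem:dec}
There are $v_l\in\V_l$ such that $X_0-U^*=\sum_{l=0}^Lv_l$, $v_l\le g_l$ on $\C_l$, and
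\begin{equation}
\label{eq:vl}
 \|v_l\|_l^2\lesssim\mu_l\,\Xi^2,\qquad\mu_l:=\min\{\omega_{L-l},2^{\beta l}\}.
\end{equation}
Moreover, there are nonnegative $\eta_l\in\V_l$ with $\|\eta_l\|_l\lesssim\Xi$ and
\begin{equation}
\label{eq:pointwise}
 |v_l|\lesssim\eta_l+\sum_{m\ge l}\sum_{k\ge m}b_l(w_{k,m})\quad\text{in }\bar\Omega .
\end{equation}
\end{lemma}
\begin{proof}
1. \emph{Construction.} Let $q_l:=\sum_{k\ge l}W_{k,l}\in\V_l$. We define $p_l\in\V_l$ recursively, starting from $p_L:=q_L=w_L$. For $y\in\C_{l-1}$, let $\tilde p_l(y)$ be the point closest to zero in the convex hull of the values of $p_l$ at the children of $y$. It lies between $0$ and $p_l(z)$ for every child $z$. Set
\[
 p_{l-1}:=w_{l-1}+\tilde p_l\ \text{ on }\C_{l-1},\qquad p_{l-1}:=q_{l-1}\ \text{ on }\N_{l-1}\setminus\C_{l-1}.
\]
Since $U^*\in\K$, we have $p_L\le g_L$. Induction, \eqref{eq:gaps} and $g_l\ge0$ give $p_l\le g_l$ on $\C_l$ for all $l$. We define
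\[
 v_0:=p_0,\qquad v_l:=p_l-(p_{l-1}-w_{l-1})\quad(l\ge1).
\]
These functions add up to $\sum_lw_l$. For $l\ge1$ and $z\in\C_l$, the number
\[
 (p_{l-1}-w_{l-1})(z)=\sum_{y\in\C_{l-1}}\phi^{l-1}_y(z)\,\tilde p_l(y)
\]
lies between $0$ and $p_l(z)$. The same is then true of $v_l(z)$, whence $v_l(z)\le g_l(z)$. With $E_l:=p_l-q_l$ and $E_{-1}:=0$ we can also write
\begin{equation}
\label{eq:vE}
 v_l=\sum_{k\ge l}w_{k,l}+E_l-E_{l-1}.
\end{equation}

2. \emph{Estimate by oscillations.} For $y\in\C_l$, the value $p_l(y)$ belongs to the sum of intervals $\sum_{k\ge l}w_k(S^l_y)$. This follows by downward induction, because $S_z^{l+1}\subset S^l_y$ for every child $z$ of $y$. Therefore
\[
 |E_l(y)|\le\zeta_l(y)+\sum_{m>l}\sum_{k\ge m}\|w_{k,m}\|_{L^\infty(S^l_y)},\qquad\zeta_l(y):=\sum_{k\ge l}\osc_{S^l_y}W_{k,l},
\]
while $E_l$ vanishes at the remaining nodes. We regard $\zeta_l$ as an element of $\V_l$, and set $\zeta_{-1}:=0$. By (P4),
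\[
 \|\zeta_l\|_l\lesssim\sum_{k\ge l}h_l^{1-s}\|\nabla W_{k,l}\|_{L^2(\Omega)}\lesssim\Xi.
\]
In view of \eqref{eq:vE}, this proves \eqref{eq:pointwise} with $\eta_l:=\zeta_l+\zeta_{l-1}$.

If $w\in\V_m$ and $m\ge l$, then $\|b_l(w)\|^2_{L^2(\Omega)}\lesssim h_l^n\sum_{z\in\N_m}w(z)^2$, that is, $\|b_l(w)\|_l\lesssim2^{\alpha(m-l)/2}\|w\|_m$. Hence
\[
 \|v_l\|_l\lesssim\Xi+\sum_{m\ge l}2^{\alpha(m-l)/2}\xi_m\lesssim\omega_{L-l}^{1/2}\,\Xi .
\]

3. \emph{Estimate in $L^2(\Sigma)$.} Let $\bar p_l,\bar w_l\in\V_l$ have the nodal values $|p_l|$ and $|w_l|$. Since $|\tilde p_l(y)|\le|p_l(z)|$ for all children $z$ of $y$, we have $\bar p_{l-1}-\bar w_{l-1}\le\bar p_l$ on $\C_l$, and thus on $\Sigma$. It follows that $|p_l|\le\sum_{k\ge l}\bar w_k$ on $\Sigma$. Using \eqref{eq:nodal}, we obtain
\[
 \|E_l\|_{L^2(\Sigma)}\lesssim\sum_m\sum_{k\ge m}\|w_{k,m}\|_{L^2(\Sigma)}\lesssim\sum_mh_m^{\beta/2}\xi_m\lesssim\Xi .
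\]
As $E_l$ vanishes at the nodes outside $\Sigma$, we have $\|E_l\|_l\approx2^{\beta l/2}\|E_l\|_{L^2(\Sigma)}$. Now \eqref{eq:vE} gives $\|v_l\|_l\lesssim2^{\beta l/2}\Xi$, which completes \eqref{eq:vl}.
\end{proof}

\subsection{Upper bounds}
\label{sub:upper}
We argue by induction on $L$, so we may assume that $K:=\max_{l<L}\kappa_l$ is finite; for $L=0$ we set $K:=0$. No constant below depends on $K$. Let $D_l$ be the decrease of $J$ due to all the steps on level $l$ in the whole tree, and set
\begin{gather*}
 G:=J(U)-J(U^*),\qquad D:=J(U)-J(U^+)=\sum_lD_l,\\
 M:=(G+KD)^{1/2}.
\end{gather*}
Our goal is to bound $G$ by a multiple of $D$.

We denote by $\E$ the average over the $\gamma^L$ branches. For $k<l$, let $c_{k,l}\in\V_k$ be the sum of the steps on level $k$ made between the moments that define $X_l$ and $X_0$. Thus $X_0-X_l=\sum_{k<l}c_{k,l}$.

\begin{lemma}[averages over branches]
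\label{lem:avg}
We have
\begin{equation}
\label{eq:avg}
 \E\,\delta_l\le\gamma^{l-L}D_l,\qquad\E\|c_{k,l}\|_k^2\lesssim\gamma^{l-k}\gamma^{l-L}D_k,\qquad\E\,\Xi^2\lesssim M^2 .
\end{equation}
If $\gamma\ge2$, then also $\E\|X_0-X_l\|_a^2\lesssim\gamma^{l-L}M^2$.
\end{lemma}
\begin{proof}
The cycle $\mathsf C_l$ is uniformly distributed among the $\gamma^{L-l}$ cycles on level $l$, and these have no step in common. This gives the first bound. The function $c_{k,l}$ is the sum of the corrections of at most $(\nu_1+\nu_2)\gamma^{l-k}$ sweeps, all made within $\mathsf C_l$. The second bound thus follows from \eqref{eq:step} and the Cauchy--Schwarz inequality.

By \eqref{eq:strong}, $\|w_L\|_a^2\le2G$. If $\gamma=1$ and $k<L$, then $w_k$ is the result of $\nu_1$ sweeps, and $\|w_k\|_k^2\lesssim D_k$. Since $W_{k,l}=0$ for $l<k<L$, (P1) and (P2) yield $\Xi^2\lesssim G+D\le2G$.

Let $\gamma\ge2$ and $k<L$. Consider the coarse problem formed by $\mathsf C_{k+1}$, and let $\Delta$ be the total decrease of $J$ during $\mathsf C_{k+1}$. The first cycle applied to this problem gains at most $\Delta$. By the definition of $\kappa_k$, the energy error of its initial iterate $0$ is then at most $K\Delta$. The iterate $w_k$ is admissible and has no larger energy. Applying \eqref{eq:strong} to both, we get $\|w_k\|_a^2\le8K\Delta$. Since $\E\Delta\le\gamma^{k+1-L}D$, we arrive at
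\[
 \E\|w_k\|_a^2\lesssim\gamma^{k-L}M^2\qquad(0\le k\le L).
\]
We have $\Xi\lesssim\sum_k\|w_k\|_a$ by (P2), and $X_0-X_l=\sum_{k<l}w_k$. The remaining bounds follow from Minkowski's inequality and a geometric sum.
\end{proof}

The coarse corrections perturb the residual left by the smoother. We measure this effect by
\[
 Y_i:=\E\sum_{l=i}^L|a(c_{l-i,l},v_l)|,\qquad i\ge1 .
\]
Notice that $\Lambda_L=\sum_l\gamma^{l-L}\mu_l$. Hence \eqref{eq:vl} and \eqref{eq:avg} imply
\begin{equation}
\label{eq:cross}
 \E\sum_{l=i}^L\|c_{l-i,l}\|_{l-i}\|v_l\|_l\lesssim\gamma^{i/2}(\Lambda_LD)^{1/2}M,
\end{equation}
and (P1) and (P3) give
\begin{equation}
\label{eq:Y}
 Y_i\lesssim2^{-\theta i}\gamma^{i/2}(\Lambda_LD)^{1/2}M .
\end{equation}
For the W-cycle and $s=1$ this bound does not decay in $i$. To reach the exact order in three dimensions we need the following improvement.

\begin{lemma}[the critical W-cycle]
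\label{lem:critical}
If $n=3$, $s=1$ and $\gamma=2$, then
\[
 Y_i\lesssim\big(2^{-i/2}L^{1/2}+i^{1/2}\big)D^{1/2}M .
\]
\end{lemma}
\begin{proof}
Let $k=l-i$. Integration by parts on each element of $\T_k$ shows that, for $c\in\V_k$ and $v\in\V_l$,
\[
 |(\nabla c,\nabla v)|\lesssim\|c\|_k[v]_k,\qquad[v]_k^2:=h_k^{-3}\sum_{T\in\T_k}\Big(\int_{\partial T}|v|\Big)^2 .
\]
We estimate $[v_l]_k$ by means of \eqref{eq:pointwise}. The inverse trace inequality gives $[\eta_l]_k^2\lesssim2^{-i}\|\eta_l\|_l^2\lesssim2^{-i}\Xi^2$.

Next let $w\in\V_m$ with $m\ge l$, and set $N_j:=\sum_{T\in\T_j}\|w\|^2_{L^\infty(T)}$. These numbers are nondecreasing in $j$, and $N_m\approx2^m\|w\|_m^2$. For $T\in\T_k$, let $\sigma_T$ be the sum of $\|w\|_{L^\infty(t)}$ over the elements $t\in\T_l$, $t\subset T$, within distance $C_0h_l$ of $\partial T$. This sum has $O(4^i)$ terms. We separate an element on which $|w|$ attains its maximum over $T$, and apply the Cauchy--Schwarz inequality to the rest:
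\[
 \sigma_T^2\lesssim\|w\|_{L^\infty(T)}^2+4^i\Big(\sum_{t\in\T_l,\,t\subset T}\|w\|^2_{L^\infty(t)}-\|w\|^2_{L^\infty(T)}\Big).
\]
Moreover $\int_{\partial T}b_l(w)\lesssim h_l^2\sum_{T'}\sigma_{T'}$, where $T'$ runs over the boundedly many elements of $\T_k$ within distance $C_0h_l$ of $T$. Therefore
\[
 [b_l(w)]_k^2\lesssim h_l8^{-i}\sum_{T\in\T_k}\sigma_T^2\lesssim2^{-l-i}\big(4^{-i}N_{l-i}+N_l-N_{l-i}\big).
\]
The differences telescope when we sum over $l$, so that
\[
 \sum_{l=i}^m2^{i+l-L}[b_l(w)]_{l-i}^2\lesssim2^{m-L}(4^{-i}L+i)\|w\|_m^2 .
\]
Since $\sum_m2^{(m-L)/2}\xi_m\lesssim\Xi$, Minkowski's inequality and \eqref{eq:pointwise} yield
\[
 \sum_{l=i}^L2^{i+l-L}[v_l]^2_{l-i}\lesssim(4^{-i}L+i)\,\Xi^2 .
\]
On the other hand, $\E\sum_l2^{L-l-i}\|c_{l-i,l}\|^2_{l-i}\lesssim D$ by \eqref{eq:avg}. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{TH:main}]
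Let $\Gamma_L:=\Lambda_L$ in cases (a)--(c), and $\Gamma_L:=(L+1)^2\Lambda_L$ in case (d). We will show that
\begin{equation}
\label{eq:goal}
 G\le C_1(\Gamma_LD)^{1/2}M+\tfrac18M^2 .
\end{equation}

1. \emph{The basic inequality.} On every branch $J(X_0)\ge J(U^+)$. By convexity and Lemma~\ref{lem:dec},
\[
 G-D\le J(X_0)-J(U^*)\le\lambda_0(X_0-U^*)=\sum_l\lambda_l(v_l)+\sum_la(X_0-X_l,v_l).
\]
We average over the branches and use Lemma~\ref{lem:smooth}, \eqref{eq:vl} and \eqref{eq:avg}. Since $D\le D^{1/2}M$ and $\Lambda_L\ge1$, we find
\begin{equation}
\label{eq:basic}
 G\le C(\Lambda_LD)^{1/2}M+\E\sum_l|a(X_0-X_l,v_l)| .
\end{equation}
The last term is at most $\sum_iY_i$. In case (a), \eqref{eq:Y} now gives \eqref{eq:goal}.

2. \emph{Distant levels.} Let $\gamma\ge2$. We can no longer sum \eqref{eq:Y} over all $i$, so we treat the distant levels together. Given an integer $r\ge1$, set for $l>r$
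\[
 R_l:=X_0-X_l-\sum_{i=1}^rc_{l-i,l}\in\V_{l-r-1}.
\]
By (P1) and (P3),
\[
 |a(R_l,v_l)|\lesssim2^{-\theta r}\Big(\|X_0-X_l\|_a+\sum_{i=1}^r\|c_{l-i,l}\|_{l-i}\Big)\|v_l\|_l .
\]
Let $\Lambda'_L:=\sum_l(\gamma^{l-L}\mu_l)^{1/2}$. Lemma~\ref{lem:avg} and \eqref{eq:cross} turn \eqref{eq:basic} into
\[
 G\le C\big(1+2^{-\theta r}\gamma^{r/2}\big)(\Lambda_LD)^{1/2}M+\sum_{i=1}^rY_i+C2^{-\theta r}\Lambda_L'M^2,
\]
with $C$ independent of $r$. We choose the least $r\ge1$ for which $C2^{-\theta r}\Lambda'_L\le\frac18$, so that $r\lesssim\log(2+\Lambda'_L)$.

In case (b), $\Lambda_L'\le\sum_j(\gamma^{-j}\omega_j)^{1/2}\lesssim1$. Thus $r\lesssim1$, and \eqref{eq:goal} follows from \eqref{eq:Y}. In cases (c) and (d) we have $2^{-\theta}\gamma^{1/2}=1$. In case (d), $r\lesssim L+1$, and \eqref{eq:Y} suffices again. In case (c), $\Lambda_L'\lesssim L+1\approx\Lambda_L$, and thus $r\lesssim\log(L+2)$. Lemma~\ref{lem:critical} then gives
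\[
 \sum_{i=1}^rY_i\lesssim\big(L^{1/2}+r^{3/2}\big)D^{1/2}M\lesssim(\Lambda_LD)^{1/2}M .
\]

3. \emph{Induction.} From \eqref{eq:goal} and Young's inequality we deduce $G\le2C_1^2\Gamma_LD+\frac14(G+KD)$. We may assume $C_1\ge1$, and obtain
\[
 \kappa_L\le3C_1^2\Gamma_L+\tfrac13K .
\]
Since $\Gamma_L$ is nondecreasing, induction gives $\kappa_L\le5C_1^2\Gamma_L$ for all $L$.
\end{proof}

\subsection{Lower bounds}
\label{sub:lower}
For $\alpha>0$ the slow examples have a contact set made of isolated nodes, whose total capacity is of order one. This is the critical regime for perforated domains \cite{CM}. A smooth error can avoid these nodes at bounded cost, but the coarse basis functions cannot. We denote by $U^{(t)}$ the iterate after $t$ cycles.

\begin{theorem}[slow convergence]
\label{TH:slow}
Let $\gamma\le2^\alpha$. There is $c_0>0$ with the following property. For every large $L$ there are a problem on level $L$ and an admissible $U^{(0)}\neq U^*$ such that
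\begin{equation}
\label{eq:slow}
 J(U^{(t)})-J(U^*)\ge c_0\big(J(U^{(0)})-J(U^*)\big)
\end{equation}
for all $t\le c_0\Lambda_L$.
\end{theorem}
\begin{proof}
1. \emph{Frozen directions.} Let $A\subset\C_L$, and let $U^{(0)}\in\V_L$ vanish on $A$; both are chosen below. For a large number $R$ we consider
\begin{equation}
\label{eq:example}
 f(v):=-R\sum_{z\in A}v(z),\qquad\psi:=0\text{ on }A,\qquad\psi:=-R\text{ on }\C_L\setminus A .
\end{equation}
The solution is $U^*=0$. Call a basis function of any level \emph{free} if it vanishes on $A$. Suppose that the total iterate $X$ vanishes on $A$; then $\|X\|_a\le\|U^{(0)}\|_a$. If $\phi$ is not free, the derivative $a(X,\phi)+R\sum_{z\in A}\phi(z)$ of $J$ is positive, provided $R$ is large in terms of $L$ and $U^{(0)}$. A positive step along $\phi$ would raise $J$, and a negative one is not admissible. By induction, all total iterates vanish on $A$ and only free directions are used.

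2. \emph{A slowly varying functional.} By a \emph{cell} we mean a $d$-dimensional simplex of the mesh induced on $\Sigma$. Fix $l_0$ such that every cell of level $L':=L-l_0$ has a node of $\C_L$ in its relative interior. Given $m\le L'$, we select $P$ cells of level $m$ and pick one such node in each. These $P$ nodes form the set $A$.

For $m\le l\le L'$, each $z\in A$ is in the relative interior of a cell $T_l(z)$ of level $l$. We define
\[
 F_l(v):=\frac1P\sum_{z\in A}\frac1{|T_l(z)|}\int_{T_l(z)}v .
\]
A nonnegative affine function on $T_l(z)$ that vanishes at $z$ is zero. Hence $F_l(\phi^k_y)=0$ if $k\le l$ and $\phi^k_y$ is free. In addition, since $\sum_yF_l(\phi^k_y)\le1$,
\begin{equation}
\label{eq:Fl}
 \sum_{y\in\N_k}F_l(\phi^k_y)^2\le\max_{y\in\N_k}F_l(\phi^k_y)\lesssim\frac1P\begin{cases}2^{d(m-k)},&k\le m,\\1,&m\le k\le l,\\2^{d(l-k)},&k\ge l.\end{cases}
\end{equation}
By (P2), the norm of $F_l$ dual to $\|\cdot\|_a$ on $\V_L$ satisfies
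\begin{equation}
\label{eq:dual}
 \|F_l\|_*^2\lesssim\sum_{k=0}^Lh_k^{-\alpha}\sum_{y\in\N_k}F_l(\phi^k_y)^2 .
\end{equation}

Let $\rho_l:=P\gamma^{l-L}h_l^\alpha$. For a set of levels $I\subset[m,L']$, define $\rho:=\sum_{l\in I}\rho_l$ and $F:=\rho^{-1}\sum_{l\in I}\rho_lF_l$. We have $\rho_l\le2^{\alpha(k-l)}\rho_k$ for $l<k$, so that \eqref{eq:Fl} implies
\begin{align*}
 \Theta:=\sum_{k=0}^L\gamma^{L-k}h_k^{-\alpha}\sum_{\phi^k_y\text{ free}}F(\phi^k_y)^2
 &\lesssim\frac1{\rho^2}\sum_k\frac1{\rho_k}\Big(\sum_{l\in I,\,l<k}\rho_l2^{-d(k-l)/2}\Big)^2\\
 &\le\frac1{\rho^2}\sum_k\Big(\sum_{l\in I,\,l<k}\rho_l^{1/2}2^{-\beta(k-l)/2}\Big)^2\lesssim\frac1\rho .
\end{align*}
Each basis function of level $k$ is visited $(\nu_1+\nu_2)\gamma^{L-k}t$ times in $t$ cycles. By \eqref{eq:step} and the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:drift}
 |F(U^{(t)}-U^{(0)})|^2\lesssim t\,\Theta\,J(U^{(0)})\lesssim t\rho^{-1}\|U^{(0)}\|_a^2 .
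\end{equation}

3. \emph{Choice of the parameters.} We arrange that, for some $\tau>0$,
\begin{equation}
\label{eq:choice}
 \|U^{(0)}\|_a^2\lesssim\tau,\qquad\|F\|_*^2\lesssim\tau^{-1},\qquad F(U^{(0)})\ge\tfrac12,\qquad\rho\gtrsim\tau\Lambda_L .
\end{equation}

Let $\alpha>0$, and set $\tau=1$. Fix a ball $B$ centered on $\Sigma$ and a smooth function $\chi$ equal to one on $B$. If $\Sigma=\bar\Omega$, we require $\chi$ to have compact support in $\Omega$. Take $m=\lfloor\alpha L/d\rfloor$ and $I=[m,L']$, and select all cells of level $m$ contained in $B$. Then $P\approx2^{dm}\approx h_L^{-\alpha}$, and by \eqref{eq:orders}
\[
 \rho\approx\sum_{j=l_0}^{L-m}(2^\alpha/\gamma)^j\approx\Lambda_L .
\]
Estimates \eqref{eq:Fl} and \eqref{eq:dual} give $\|F_l\|_*^2\lesssim\sum_{k\le m}2^{-\beta k}+P^{-1}2^{\alpha l}\lesssim1$. Let $U^{(0)}$ be the Lagrange interpolant of $\chi$ minus $\sum_{z\in A}\phi^L_z$. By (P1), $\|U^{(0)}\|_a^2\lesssim1+Ph_L^\alpha\lesssim1$. On $T_l(z)$ we have $U^{(0)}=1-\phi_z^L$, whose mean is at least $1-\frac1{d+1}\ge\frac12$.

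Let $\alpha=0$, that is, $n=2$, $s=1$ and $\gamma=1$. Set $\tau=1/L$, $m=0$, $P=1$ and $I=[2L/5,3L/5]$. If $\Sigma=\bar\Omega$, we pick the only node $z\in A$ at distance $\gtrsim1$ from $\partial\Omega$. Then $\rho\approx L\approx\tau\Lambda_L$ and $\|F_l\|_*^2\lesssim L$. Let $\chi:\R\to[0,1]$ be smooth, supported in $[\frac15,\frac45]$ and equal to one on $[\frac3{10},\frac7{10}]$. Let $U^{(0)}$ interpolate $\chi(-L^{-1}\log_2|x-z|)$. Its gradient is $O(L^{-1}|x-z|^{-1})$ and it is supported where $2^{-4L/5}\lesssim|x-z|\lesssim2^{-L/5}$, so that $\|U^{(0)}\|_a^2\lesssim1/L$. For $l\in I$, it equals one on $T_l(z)$ except for a portion whose relative measure tends to zero as $L\to\infty$. This proves \eqref{eq:choice} in both cases.

4. \emph{Conclusion.} By \eqref{eq:drift} and \eqref{eq:choice}, $|F(U^{(t)}-U^{(0)})|^2\lesssim t/\Lambda_L$. If $c_0$ is small and $t\le c_0\Lambda_L$, then $F(U^{(t)})\ge\frac14$. Hence $\|U^{(t)}\|_a^2\gtrsim\tau\gtrsim\|U^{(0)}\|_a^2$, which is \eqref{eq:slow}.
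\end{proof}

Estimate \eqref{eq:slow} implies $(1-\kappa_L^{-1})^{\lfloor c_0\Lambda_L\rfloor}\ge c_0$, and so $\kappa_L\gtrsim\Lambda_L$. If $\gamma>2^\alpha$ or $L$ is bounded, this inequality follows from $\kappa_L\ge1$. The proof of Theorem~\ref{TH:main} is complete. Notice that \eqref{eq:example} is strictly complementary and that $U^{(0)}$ already has the correct contact set. The slowdown is therefore not caused by the search for this set.

The usual remedy for frozen directions is \emph{truncation} \cite{Kornhuber,GK}. After presmoothing on level $L$, each coarse basis function is set to zero at the fine nodes in contact, and the coarse steps are made along these modified functions. Each step still minimizes $J$ over an interval of admissible step lengths containing zero. This does not restore uniform convergence of the V-cycle.

\begin{proposition}[truncated V-cycle]
For the classical obstacle problem with $n\ge3$ and the truncated V-cycle, the conclusion of Theorem~\ref{TH:slow} holds with $\Lambda_L$ replaced by $L^{-1}h_L^{-(2n-4)/(3n-4)}$.
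\end{proposition}
\begin{proof}
Let $h=h_L$, $\epsilon=h^{n/(3n-4)}$ and $H=h^{(n-2)/(3n-4)}$. Then $h\ll\epsilon\ll H$, $\epsilon^{n-2}=H^n$ and $\epsilon/h=H^{-2}$. Let $\varrho(x)$ be the distance from $x$ to $H\mathbb Z^n$, and use \eqref{eq:example} with $A=\{z\in\N_L:\varrho(z)\le\epsilon\}$. Let $U^{(0)}$ interpolate $\chi\min\{1,(\varrho/\epsilon-1)_+\}$ for a fixed nonzero $\chi\in C_0^\infty(\Omega)$. Then $\|U^{(0)}\|_a^2\lesssim1+H^{-n}\epsilon^{n-2}\lesssim1$ and $\|U^{(0)}\|_{L^2(\Omega)}\gtrsim1$. For large $R$, all iterates have contact set $A$, as before.

We claim that every basis function $\phi$ truncated on $A$ satisfies $\|\phi\|_{L^2(\Omega)}\lesssim H\|\phi\|_a$. Let $k$ be its level. If $h_k\lesssim H$, this is Friedrichs' inequality. Otherwise, the set where the untruncated function exceeds $\frac12$ contains $\gtrsim(h_k/H)^n$ balls of radius $2\epsilon$ centered on $H\mathbb Z^n$. In each of them, $\phi$ rises from $0$ to at least $\frac12$ across a shell of radius $\epsilon$ and width $O(h)$. Thus
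\[
 \|\phi\|_a^2\gtrsim(h_k/H)^n\epsilon^{n-1}h^{-1}=h_k^nH^{-2}\gtrsim H^{-2}\|\phi\|^2_{L^2(\Omega)}.
\]
In $t$ V-cycles each point of $\Omega$ is affected by $O(tL)$ steps, and a step $c\phi$ lowers $J$ by at least $\frac12\|c\phi\|_a^2$. Hence $\|U^{(t)}-U^{(0)}\|^2_{L^2(\Omega)}\lesssim tLH^2$. If $tLH^2$ is small, then $\|U^{(t)}\|_a\gtrsim\|U^{(t)}\|_{L^2(\Omega)}\gtrsim1$.
\end{proof}

\section{The thin obstacle problem}
\label{sec:thin}
As in \cite[\S3]{NOS}, we now consider the operator $-\Delta+I$ with an obstacle on the boundary. The spaces $\V_l\subset H^1(\Omega)$ carry no boundary condition, and
\[
 a(v,w)=(\nabla v,\nabla w)+(v,w),\qquad s=1,\qquad\Sigma=\partial\Omega,\qquad d=n-1 .
\]
Thus $\alpha=n-2$ and $\beta=1$. The threshold for the cycle index is the same as before, but the V-cycle deteriorates more slowly when $n\ge3$.

\begin{theorem}[rates for the thin obstacle problem]
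The bounds for $\kappa_L$ in terms of $\Lambda_L$ in Theorem~\ref{TH:main} hold for the thin obstacle problem. In particular, $\sup_L\kappa_L<\infty$ if and only if $\gamma>2^{n-2}$. For $L\ge1$, the V-cycle has $\kappa_L\approx L^2$ if $n=2$ and $\kappa_L\approx h_L^{-(n-2)/(n-1)}$ if $n\ge3$, and the W-cycle has $\kappa_L\approx L$ if $n=3$.
\end{theorem}
\begin{proof}
Properties (P1) and (P4) are again immediate, and (P2) holds in $H^1(\Omega)$ \cite{BY,Oswald}. For $v\in\V_k$ and $w\in\V_l$ with $k\le l$, the new term satisfies
\[
 |(v,w)|\le h_l\|v\|_a\|w\|_l\le2^{-(l-k)}\|v\|_a\|w\|_l,
\]
so that (P3) holds with $\theta=1/2$. Apart from (P1)--(P4), the form $a$ enters the proof of Theorem~\ref{TH:main} only through Lemma~\ref{lem:critical}. By the last display and \eqref{eq:cross}, the new term adds at most $C2^{-i/2}(\Lambda_LD)^{1/2}M$ to $Y_i$ there, and the lemma remains valid. The rates follow from \eqref{eq:orders}.
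\end{proof}

\section{The fractional obstacle problem}
\label{sec:frac}
Let $s\in(0,1)$, and set $\mathbb H^t(\Omega):=[L^2(\Omega),H_0^1(\Omega)]_t$ for $t\in[0,1]$. We take $a(v,w)=\langle(-\Delta)^sv,w\rangle$, where $(-\Delta)^s$ is either the spectral fractional Laplacian of \cite[\S4]{NOS} or the integral one, acting on extensions by zero. In both cases $\|\cdot\|_a$ is equivalent to the norm of $\mathbb H^s(\Omega)$. We use the Galerkin discretization with the spaces $\V_l\subset H^1_0(\Omega)$ of \S\ref{sec:classical} and $\Sigma=\bar\Omega$. Thus $d=n$, $\alpha=n-2s$ and $\beta=2s$.

\begin{theorem}[rates for the fractional obstacle problem]
For the fractional obstacle problem we have $\kappa_L\gtrsim\Lambda_L$ for every $\gamma$, and $\sup_L\kappa_L<\infty$ if and only if $\gamma>2^{n-2s}$. The V-cycle has
\[
 \kappa_L\approx h_L^{-2s(n-2s)/n}.
\]
\end{theorem}
\begin{proof}
The lower bound and cases (a) and (b) of Theorem~\ref{TH:main} use only (P1)--(P4), which we now verify. The equivalence (P2) holds for $s=0$ by orthogonality and for $s=1$. It follows for $s\in(0,1)$ by interpolation; see also \cite{BNWX}.

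On $\V_m$ we have the inverse inequality $\|v\|_{\mathbb H^t(\Omega)}\lesssim h_m^{s-t}\|v\|_m$ for $t\in[0,1]$. Applying it to the terms in (P2), we obtain
\[
 \|v\|_{\mathbb H^t(\Omega)}\lesssim h_k^{s-t}\|v\|_a\qquad\forall v\in\V_k,\quad s<t\le1 .
\]
The choice $t=1$ is (P4). With $\theta=\min\{s,1-s\}$, the spectral theorem or Plancherel's identity gives $|a(v,w)|\lesssim\|v\|_{\mathbb H^{s+\theta}(\Omega)}\|w\|_{\mathbb H^{s-\theta}(\Omega)}$, and (P3) follows.

The inverse inequality and (P4) imply $\|\phi_y^l\|_a^2\approx h_l^\alpha$. If $\phi^l_y$ and $\phi^l_z$ have disjoint supports, then
\[
 |a(\phi^l_y,\phi_z^l)|\lesssim\int_\Omega\int_\Omega\frac{\phi^l_y(x)\phi^l_z(x')}{|x-x'|^{n+2s}}\,dx\,dx' .
\]
For the integral operator this is the definition. For the spectral one it follows from the semigroup formula, because the Dirichlet heat kernel is bounded by the Gaussian one. Hence $|a(\phi^l_y,\phi^l_z)|\lesssim h_l^\alpha(1+|y-z|/h_l)^{-n-2s}$ for all $y,z\in\N_l$, and summing over $z$ yields (P1).
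\end{proof}

\section{Conclusions and open problems}
\label{sec:conclusion}
Uniform convergence of monotone multigrid is decided by comparing two numbers. One is the cycle index. The other is the factor $2^{n-2s}$ by which coarsening inflates the capacity of an isolated contact node.

Several questions remain. For $s=1$ and $n\ge4$, our upper and lower bounds for the W-cycle differ by a factor of order $L^2$. For $3\le\gamma\le2^{n-2}$, and for $2\le\gamma\le2^{n-2s}$ in the fractional case, we have proved the lower bound but no matching upper bound. The slow examples use data that depend on the mesh, and it would be of interest to know whether the V-cycle has a uniform global rate for fixed data with a smooth free boundary. The exact rate of the truncated cycles is also open, as is the analysis on graded meshes and on the anisotropic meshes used in \cite{NOS} for the extension problem.

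\end{document}
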